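\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\title{Exact AdS/QCD duals of the scalar glueball correlator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two-derivative holography can reproduce the scalar glueball
correlator exactly. Every positive, gapped spectral function with QCD-like
short-distance behavior and a smooth real-time correlator belongs to a
unique smooth, asymptotically AdS background. For the trace anomaly of an
asymptotically free theory it arises from a unique Einstein-dilaton solution
without IR fixed point. Running-coupling logarithms, power corrections of
either sign, the low-energy theorem, a linear trajectory and finitely many
masses and decay constants can be prescribed simultaneously. The sign problem
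of the soft wall is traced to a sum-rule inequality obeyed by all monotonic
dilaton profiles. Among those, the hard wall uniquely maximizes the ratio of
the glueball's decay constant to its mass.
\end{abstract}

Many holographic backgrounds now yield realistic hadron masses, and more
detailed amplitudes are needed to find out what such models can and cannot
describe. Forkel \cite{for08} examined the $0^{++}$ glueball correlator of the
hard wall \cite{pol02} and of the dilaton soft wall \cite{kar06} for this
purpose. He found instanton-like exponentials in the first and power
corrections in the second, the two leading ones with signs opposite to those
of QCD. He attributed these signs to the strongly coupled UV sector of the
duals, proposed to combine the two kinds of IR physics, and left open whether
Einstein-dilaton models with a running coupling \cite{gue08} do better.

Parts of this problem have been addressed. Power-law deformations of the
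background generate condensate terms \cite{hir06}. The dimension-four term can
be shifted by admixing a second bulk solution \cite{col07}, and it depends on
the subtraction scheme \cite{zuo08}. A few masses and decay constants can be
fitted by reshaping the mode potential \cite{gri10}. The leading logarithm of
asymptotic freedom is missed by the duals surveyed in Ref.~\cite{boc13}, but
appears in Einstein-dilaton gravity \cite{kaj13}, where the pole expansion of
correlators in a given background is also under control \cite{kir26}.
Finally, inverse methods recover bulk geometries from two-point functions
\cite{yan23}. We know of no result, however, which guarantees that a smooth
dual of the full QCD-type correlator exists, or that it solves Einstein's
equations. Below we state four results which supply this and identify the
obstruction met in Ref.~\cite{for08}. Their proofs follow.

The bulk field dual to the glueball interpolator has the action
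\begin{equation}
S=\frac12\int d^4x\,dz\;w(z)\left[\dot\varphi^2-(\nabla\varphi)^2
-\varphi'^2\right],\qquad w=\frac1p=\frac{\cN}{z^3}\,e^{-\Phi(z)} ,
\label{act}
\end{equation}
where $\cN=2(N_c^2-1)/\pi^2$ for the interpolator $G^2$ \cite{for08}. A warp
factor $a(z)\ne R/z$ contributes $-3\ln(za/R)$ to the effective dilaton
$\Phi$. By a \emph{background} we mean a smooth $w>0$ on $0<z<\infty$ with
$zw'/w\to-3$ for $z\to0$ and $\int^\infty p\,dz=\infty$. The UV-normalizable
solution $\varphi=B/k$ of mass $k$ and its radial momentum $A=w\varphi'$ obey
\begin{equation}
A'=-kwB,\qquad B'=kpA,\qquad A(k,0)=1,\quad B(k,0)=0 .
\label{sys}
\end{equation}
The spectral measure of the background is the even measure $\mu$ on the real
$k$ axis for which these modes are complete. This means that
\begin{equation}
U_+u=\int dz\,p\,uA,\qquad U_-u=\int dz\,w\,uB
\label{uni}
\end{equation}
map $L^2(p\,dz)$ and $L^2(w\,dz)$ unitarily onto the even and odd parts of
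$L^2(\mu)$. In particular, $U_+$ turns $H=-w\,\partial_zp\,\partial_z$ (with
$pu'\to0$ at $z=0$) into $k^2$. Up to contact terms the correlator is
$\hat\Pi(Q^2)=\int d\mu\,k^2/(k^2+Q^2)$. A glueball contributes the weight
$\mu(\{\pm m_n\})=f_n^2m_n^2=1/\int pA^2dz$, which reproduces the mode sum
and the decay constants $f_n$ of Ref.~\cite{for08}.

We compare with QCD through the Borel moment
$\cL(\tau)=\int d\mu\,e^{-k^2\tau}$, which is free of subtraction ambiguities.
It is the Borel transform of $[\hat\Pi(0)-\hat\Pi(Q^2)]/Q^2$. The input of
Ref.~\cite{for08} consists of the leading-order operator product expansion
(OPE), the low-energy theorem
$\hat\Pi(0)=32\pi\langle G^2\rangle/(b_0\alpha_s)$ with $b_0=11N_c/3$
\cite{nov81}, and a hypothetical tachyonic gluon mass, $\bar\lambda^2<0$
\cite{che99}. It gives
\begin{equation}
\cL^{\rm (OPE)}=\frac{\cN}{8\tau^2}\left(1-6\bar\lambda^2\tau\right)
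+\left(\frac{32\pi}{b_0\alpha_s}-4\right)\langle G^2\rangle
-8\langle gG^3\rangle\tau-4\pi\alpha_s\langle G^4\rangle\tau^2+\dots
\label{ope}
\end{equation}
Our first result shows why neither wall can match this expansion.

\medskip\noindent
(I) \emph{Let $\Phi(0)=0$ and $\Phi'\ge0$, either on the half-line or up to an
IR brane at $z_m$ where $\varphi'=0$. Then, for all $\tau>0$,}
\begin{equation}
\cL(\tau)\le\frac{\cN}{8\tau^2}.
\label{heat}
\end{equation}
\emph{If the spectrum begins with a state of mass $m_S$, its decay constant
obeys}
\begin{equation}
\frac{f_S}{m_S}\le\frac{\sqrt{\cN/2}}{j_{1,1}\,|J_0(j_{1,1})|}
\qquad(\simeq0.583\ \text{for}\ N_c=3),
\label{fbound}
\end{equation}
\emph{where $j_{1,1}$ is the first positive zero of $J_1$. Equality in
(\ref{fbound}) holds only for the hard wall.}
\medskip

This class contains both walls and their combination. It also contains every
warp factor allowed by the null energy condition, which makes $1/a$ convex
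(see e.g.\ Ref.~\cite{fit13}) and hence $za$ nonincreasing. By
Eqs.~(\ref{ope}) and (\ref{heat}), no member can have $\bar\lambda^2<0$. Nor
can it have $\bar\lambda^2=0$ together with $\langle G^2\rangle>0$, as long as
$b_0\alpha_s<8\pi$. Furthermore, the hard-wall value $f_S\simeq0.8-0.9$ GeV of
Ref.~\cite{for08} is the largest which the class permits at the same mass.

The obstruction lies in the monotonicity. To see this, take
$e^{\Phi}=h^2$ with $h=e^{-\lambda^2z^2/2}\,{}_1F_1(b;2;\lambda^2z^2)$ and
$b>0$. This is a scalar analog of Afonin's soft wall with variable intercept
\cite{afo12}, and $b=2$ is the usual soft wall. Since
$hHh^{-1}=-\partial_z^2-3z^{-1}\partial_z+\lambda^4z^2+4\lambda^2(b-1)$ is a
four-dimensional oscillator, one has $m_n^2=4\lambda^2(n+b)$ and
$f_n^2m_n^2=2\cN\lambda^4(n+1)$ for $n\ge0$. For $b=1/2$ the dilaton dips
before it grows, and with $\xi=4\lambda^2\tau$
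\begin{equation}
\cL=\frac{2\cN\lambda^4e^{-\xi/2}}{(1-e^{-\xi})^2}
=\frac{\cN}{8\tau^2}\left[1+\frac{\xi}{2}+\frac{\xi^2}{24}-\frac{\xi^3}{48}
-\frac{7\xi^4}{1920}+\dots\right].
\label{ex}
\end{equation}
Hence $\bar\lambda^2=-\lambda^2/3$ is tachyonic, all three condensates in
Eq.~(\ref{ope}) are positive, and $f_S/m_S=\sqrt{\cN/2}\simeq0.90$.

Our main results go from matching signs to matching the whole correlator. We
call an even, positive, tempered measure $\mu$ \emph{admissible} if it
vanishes in a gap $|k|<m$ and if there is a smooth, even function $\sigma>0$
such that
\begin{equation}
r(t)=\int e^{ikt}\,(d\mu-\sigma\,dk)\ \in\ C^\infty(\mathbb R),\qquad
\lim_{k\to\infty}\frac{(k\partial_k)^j\sigma}{\sigma}=3^j\quad(j=1,2,\dots).
\label{adm}
\end{equation}
The real-time correlator is thus singular only at $t=0$, and $\sigma$
describes this singularity. The condition on $\sigma$ allows $k^3$ times
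powers of $\ln k$ and $\ln\ln k$, plus subleading terms of the same kind with
equal or lower powers of $k$. It therefore covers the discontinuity of the
renormalization-group improved OPE at any finite order. The spectrum may be
discrete or continuous. Let $D_z$ be the space of functions
$F(k)=\int dt\,g(t)e^{ikt}$ with $g\in C_c^\infty(-z,z)$.

\medskip\noindent
(II) \emph{Every admissible $\mu$ is the spectral measure of exactly one
background, which is given by}
\begin{equation}
\left[\int_0^z\frac{dz'}{w(z')}\right]^{-1}
=\inf\left\{\int|F|^2d\mu\ :\ F\in D_z,\ F(0)=1\right\}.
\label{var}
\end{equation}
\emph{It satisfies $w(z)/\sigma(1/z)\to8$ for $z\to0$, and
$\int_z^\infty w\,dz'=O(e^{-2qz})$ at large $z$ for every $q<m$.}
\medskip

Formulas of the type (\ref{var}) go back to the inverse spectral theory of
Krein and de Branges \cite{deb68}, whose reproducing-kernel method we use.
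They have been developed for measures comparable to $dk$ in
Refs.~\cite{bes15}. Kotani \cite{kot13} treats polynomially growing measures
in terms of strings whose mass distribution may be singular or have gaps.
What (II) adds is that $w$ is smooth, strictly positive and pointwise
asymptotically AdS, also in the presence of logarithms. These properties allow
us to make the background dynamical.

Consider the Lagrangian
$\mathcal R/2\kappa^2-\frac12(\partial\phi)^2-V(\phi)$ and the metric
$a^2(z)(dz^2-dt^2+d\vec x^{\,2})$. In terms of $y=1/a$, the field equations
for $\phi'\neq0$ are equivalent to
\begin{equation}
\kappa^2\phi'^2=3y''/y,\qquad \kappa^2V=\tfrac32\,yy''-6y'^2 .
\label{ein}
\end{equation}
The gauge-invariant scalar fluctuation is dual to the trace $\Theta$ of the
energy-momentum tensor. Its action has the form (\ref{act}) with
\begin{equation}
w=\frac{a^5\phi'^2}{a'^2}=\frac{3y''}{\kappa^2y^2y'^2},
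\label{wed}
\end{equation}
while the tensor fluctuations have $w\propto a^3$ \cite{gue08,kir06}. The
local curvature radius $\ell=1/y'$ decreases with $z$, and a limit
$\ell(\infty)>0$ signals an IR fixed point \cite{fit13}.

\medskip\noindent
(III) \emph{Let $\mu$ be admissible with $\int^\infty\sigma k^{-4}dk<\infty$,
let $w$ be its background, and fix $\kappa$. Then Eqs.~(\ref{ein}) and
(\ref{wed}) have exactly one solution on $0<z<\infty$, up to
$\phi\to\pm\phi+{\rm const}$, for which $za$ has a finite limit $R>0$ at
$z=0$ and $\ell(\infty)=0$. It determines a smooth potential $V$ on the range
of $\phi$. The radius $R$ and the tensor mass gap $m_T$ satisfy}
\begin{equation}
\frac13\int_0^\infty z^2w\,dz\le\frac{R^3}{\kappa^2}\le\int_0^\infty z^2w\,dz,
\qquad -\frac{a'}{a}\ge\frac m3,\qquad m_T\ge\frac m2 .
\label{edb}
\end{equation}

The integrability condition is supplied by asymptotic freedom. For
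$\Theta\simeq-b_0\alpha_sG^2/8\pi$ with
$\alpha_s\simeq2\pi/(b_0\ln k/\Lambda)$ one has
\begin{equation}
\sigma\simeq\frac{(N_c^2-1)\,k^3}{64\pi^2\ln^2(k/\Lambda)},\qquad
w\simeq\frac{N_c^2-1}{8\pi^2z^3\ln^2(z\Lambda)},\qquad
\phi\simeq-\sqrt{\frac{N_c^2-1}{8\pi^2R^3}}\;\ln\ln\frac1{z\Lambda},
\end{equation}
by (II) and Eq.~(\ref{wed}). A logarithmically running $e^{\phi}$ and an at
least exponentially falling warp factor are built into the models of
Ref.~\cite{gue08}. Here both follow from the correlator.

It remains to make sure that positivity does not put the various pieces of
QCD information in conflict with each other. The idea of encoding OPE
logarithms in the decay constants along a Regge trajectory \cite{mon07} can
be extended to show this.

\medskip\noindent
(IV) \emph{Prescribe a function $\sigma$ as in Eq.~(\ref{adm}), real numbers
$c_0,c_1,\dots$, positive masses and decay constants for $n\le n_0$, and a
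trajectory $m_n^2=4\lambda^2(n+b)$ of higher masses for $n>n_0$. Then there is
an admissible $\mu$ with exactly this spectrum, these decay constants, and the
asymptotic expansion}
\begin{equation}
\cL(\tau)-\int dk\,\sigma\,e^{-k^2\tau}\ \sim\ \sum_{j\ge0}c_j\tau^j
\qquad(\tau\to0).
\label{any}
\end{equation}

Here $\sigma$ carries the perturbative series, the gluon-mass term if one
wants it, and the logarithms of the Wilson coefficients. The $c_j$ carry the
pure power corrections, and $c_0$ includes the low-energy theorem. By (II) and
(III) all these data are realized in one dual. Direct instantons are covered
by (II) and (III) as well. Their spectral density is proportional to
$k^4\int d\varrho\,n(\varrho)\varrho^4J_2(k\varrho)Y_2(k\varrho)$
\cite{for01}. Since $J_2Y_2$ is purely oscillatory at large argument, this
decreases faster than any power of $k$ for a smooth size distribution $n$ of
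compact support in $\varrho>0$, and so changes $r$ by a smooth function. Any
positive, gapped spectral function made of finitely many resonances and an
OPE-plus-instanton continuum of this kind therefore has an exact dual.

\bigskip

We now prove these statements. For (I) we use comparison arguments familiar
from spectral geometry \cite{che81}. The operator
$H=-\partial_z^2-(3/z+\Phi')\partial_z$ is a weighted radial Laplacian in four
dimensions, with a Dirichlet condition at $z_m$ if there is a brane. The
function $h_\tau=(\cN/8\tau^2)e^{-z^2/4\tau}$ has no flux at $z=0$ and obeys
$(\partial_\tau+H)h_\tau=-\Phi'h_\tau'\ge0$. Let $u_\delta$ be $h_\delta$ cut
off at $z=\delta^{1/3}$. The maximum principle gives
$e^{-\tau H}u_\delta\le h_{\tau+\delta}\le\cN/8\tau^2$, so that
\[
\int d\mu\,e^{-k^2\tau}|U_+u_\delta|^2=\int dz\,p\,u_\delta\,e^{-\tau H}u_\delta
\le\frac{\cN}{8\tau^2}\int dz\,p\,u_\delta .
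\]
For $\delta\to0$ one has $\int pu_\delta\,dz\to1$ and $U_+u_\delta\to1$
pointwise. Fatou's lemma then yields Eq.~(\ref{heat}).

The ground state $A=A(m_S,z)$ has no nodes, so $A'<0$ by Eq.~(\ref{sys}). Put
$A_0=2J_1(m_Sz)/(m_Sz)$, whose first zero is $z_0=j_{1,1}/m_S$. For
$z<\min(z_0,z_m)$,
\[
\left[z^3(A'A_0-AA_0')\right]'=-z^3\Phi'A'A_0\ge0 .
\]
Hence $A/A_0$ is nondecreasing and $A\ge A_0$. Since $A$ vanishes at a brane,
this also shows $z_m\ge z_0$. With $p\ge z^3/\cN$ we obtain
\[
\frac1{f_S^2m_S^2}=\int dz\,pA^2\ge\frac1\cN\int_0^{z_0}dz\,z^3A_0^2
=\frac{2j_{1,1}^2J_0^2(j_{1,1})}{\cN m_S^4},
\]
which is Eq.~(\ref{fbound}). Equality requires $\Phi=0$ up to $z_0$ and
$z_m=z_0$, i.e.\ the hard wall.

\bigskip

The proof of (II) has six steps. (i) We first construct a kernel which depends
smoothly on $z$. Let $P_z$ be the Hilbert space of entire functions of
exponential type at most $z$ with $\int|F|^2\sigma\,dk<\infty$. As $\sigma$ is
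bounded below, they are Fourier transforms of functions $g\in L^2(-z,z)$. By
Eq.~(\ref{adm}), $|\sigma'/\sigma|\le C/(1+|k|)$, so dilations and
convolutions with Schwartz functions act continuously on $L^2(\sigma\,dk)$.
Hence $D_z$ is dense in $P_z$ (shrink the support of $g$ and mollify). Also,
$F\mapsto dF/dk$ is bounded on $P_z$, where it is such a convolution. The
identity
\begin{equation}
\int|F|^2d\mu=\int|F|^2\sigma\,dk+\iint dt\,dt'\,g(t)\bar g(t')\,r(t-t')
\label{norm}
\end{equation}
extends from $D_z$ to $P_z$, and its last term is a compact form. The null
space of (\ref{norm}) is therefore finite-dimensional for every $z$. It is in
fact trivial, since a null vector $F\ne0$ would give infinitely many
independent null vectors $e^{ikt}F\in P_{z+1}$, $|t|<1$. By the Fredholm
alternative the $\mu$ and $\sigma$ norms on $P_z$ are equivalent. Thus there
is a reproducing kernel,
\[
F(q)=\int d\mu(k)\,K_z(k,q)F(k)\qquad(F\in P_z,\ q\in\mathbb C).
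\]
It is entire, symmetric, real for real arguments and invariant under
$(k,q)\to(-k,-q)$. The right-hand side of Eq.~(\ref{var}) equals $1/M(z)$,
where $M(z)=K_z(0,0)>0$.

Writing $F(k)=G(zk)$ turns Eq.~(\ref{norm}) into a form on the fixed space
$P_1$,
\begin{equation}
T_z[G]=\int du\,|G(u)|^2\,\frac{\sigma(u/z)}{z}
+\iint dt\,dt'\,g(t)\bar g(t')\,r(z(t-t')),
\label{Tz}
\end{equation}
where $g$ now belongs to $G$. All $z$ derivatives of $\sigma(u/z)/\sigma(u)$
are bounded in $u$, locally uniformly in $z$. The invertible operator $T_z$
which represents this form is therefore smooth in $z$ in operator norm. If
$e_u\in P_1$ represents evaluation at $u$, then
$K_z(k,q)=(T_z^{-1}e_{z\bar q})(zk)$. Hence $K_z$ is smooth in $z$, and
$\partial_zK_z(\cdot,q)\in P_z+kP_z$.

(ii) Next we derive the mode equations. Define
\[
N_z=\Big\{E\in P_z+kP_z\ :\ \int EF\,d\mu=0\ \text{for all}\ F\in D_z\Big\}.
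\]
Suppose that $E\in N_z$ vanishes at $k=\pm i$. Then $E_1=E/(k-i)\in P_z$
integrates to zero against $(k-i)D_z$, which is dense among the elements of
$P_z$ vanishing at $i$. One such element is $\overline{E_1(\bar k)}$, so
$E_1=0$. This shows $\dim N_z\le2$.

The reproducing property gives $(k-q)K_z(k,q)\in N_z$ for all $q$. Its value
and its $q$ derivative at $q=0$ provide an odd and an even element,
\begin{equation}
B(k,z)=kK_z(k,0),\qquad
A(k,z)=\frac{K_z(k,0)-k\,\partial_qK_z(k,0)}{M(z)} .
\label{AB}
\end{equation}
They satisfy $A=1$ and $\partial_kB=M$ at $k=0$, and hence span $N_z$.
Antisymmetry in $k$ and $q$, with the normalization fixed at $q=0$, now
implies
\begin{equation}
(k-q)K_z(k,q)=B(k)A(q)-A(k)B(q).
\label{CD}
\end{equation}
A function $F\in D_z$ also lies in $D_{z'}$ for $z'$ near $z$, so the
reproducing identity can be differentiated in $z$ at fixed $F$. (The derivative
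may be taken under the integral since $F$ is a Schwartz function and
$\partial_zK_z=O(|k|)$.) Thus $\partial_zK_z(\cdot,q)\in N_z$, and symmetry
and parity force
\begin{equation}
\partial_zK_z(k,q)=p(z)A(k)A(q)+w(z)B(k)B(q).
\label{dK}
\end{equation}
At this stage $p=M'$ and $w=M^{-2}\partial_z\partial_k\partial_qK_z(0,0)$ are
two unrelated smooth functions. Both are nonnegative, because $K_z(0,0)$ and
$\partial_k\partial_qK_z(0,0)$ are squared norms of fixed functionals on
growing spaces. Setting $q=0$ in Eq.~(\ref{dK}) gives $B'=kpA$. Inserting this
and Eq.~(\ref{dK}) into the $z$ derivative of Eq.~(\ref{CD}) gives
\[
(k-q)\,wB(k)B(q)=B(k)A'(q)-A'(k)B(q).
\]
The $q$ derivative of this identity at $q=0$ is $A'=-kwB$.

(iii) We now show that $pw=1$. For $Q>0$ the real functions
$\alpha=A(iQ,z)$ and $\beta=-iB(iQ,z)$ obey $\alpha'=Qw\beta$ and
$\beta'=Qp\alpha$. By Eq.~(\ref{CD}), $\alpha\beta/Q=K_z(iQ,-iQ)$ is the
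squared norm of evaluation at $iQ$. Testing with $g\ge0$ supported near $t=-z$
shows $\liminf_{Q\to\infty}Q^{-1}\ln(\alpha\beta)\ge2z$. On the other hand,
$A$ and $B$ have type at most $z$. For any $c>0$, both $\alpha\beta$ and
$\Sigma=c\alpha^2+\beta^2/c\ge2\alpha\beta$ therefore grow as $e^{2Qz+o(Q)}$.
The differential equations imply
\[
(\ln\alpha\beta)'\ge2Q\sqrt{pw},\qquad (\ln\Sigma)'\le Q\,(cw+p/c).
\]
Integrating over an arbitrary interval and letting $Q\to\infty$ gives
$\sqrt{pw}\le1$ and $cw+p/c\ge2$ for all $c>0$. Hence $pw=1$. Since both
factors are smooth, both are strictly positive.

(iv) To find the UV behavior, note that $\sigma(u/z)\ge\sigma(1/z)$ for
$|u|\ge1$ and small $z$. A function of type one has at least a fixed fraction
of its $L^2$ norm in $|u|\ge1$, because its restriction to $[-1,1]$ is a
compact operator which preserves the norm of no nonzero element. So
\begin{equation}
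\int du\,|G|^2\,\frac{\sigma(u/z)}z\ \ge\ c\,\frac{\sigma(1/z)}{z}\int du\,|G|^2,
\qquad c>0,
\label{coer}
\end{equation}
with a prefactor which diverges for $z\to0$. In $(z\partial_z)^jT_z[G]$, the
$r$ term and any bounded range of $k=u/z$ contribute only $O(\int|G|^2du)$ and
are thus negligible. Eq.~(\ref{adm}) then gives
$(z\partial_z)^jT_z[G]=[(-4)^j+o(1)]\,T_z[G]$ uniformly in $G$.
Differentiating $M=(e_0,T_z^{-1}e_0)$ twice yields $z\partial_zM/M\to4$ and
$(z\partial_z)^2M/M\to16$. For $w=1/M'$ this means
\[
zw'/w\to-3,\qquad 4Mw/z\to1 .
\]
We claim further that
\begin{equation}
\frac{z}{\sigma(1/z)M(z)}\ \to\ C_*=\inf\Big\{\int du\,|u|^3|G|^2:\
G\in D_1,\ G(0)=1\Big\}.
\label{Cst}
\end{equation}
Indeed, $\sigma(u/z)/\sigma(1/z)$ tends to $|u|^3$ and is bounded by
$C(1+u^4)$, so fixed trial functions give the upper bound. By
Eq.~(\ref{coer}) the minimizers of $T_z$ with $G(0)=1$ are bounded in $L^2$,
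and thus converge locally uniformly along subsequences. Fatou's lemma and the
density of $D_1$ (for the weight $(1+u^2)^{3/2}$) give the lower bound.
Eq.~(\ref{coer}) also shows that $C_*>0$ and that $K_z(u/z,v/z)/M(z)$ stays
bounded on compact subsets of $\mathbb C^2$. Hence $K_z\to0$ for $z\to0$, and
Eq.~(\ref{AB}) with Cauchy's estimates gives $A\to1$ and $B\to0$. The
functions (\ref{AB}) are therefore the modes (\ref{sys}).

(v) Completeness follows by integrating Eq.~(\ref{dK}) from $z=0$. For real
$q$, the result says that $U_+$ maps $A(q,\cdot)$, cut off at $z$, to the even
part of $K_z(\cdot,q)$, and that $U_-$ maps the cut-off $B(q,\cdot)$ to the
odd part. By the reproducing property these maps preserve all scalar products.
The cut-off modes span dense subspaces of $L^2(p\,dz)$ and $L^2(w\,dz)$. The
union of the $P_z$ is dense in $L^2(\mu)$ since $\mu$ is tempered. Hence the
maps (\ref{uni}) are unitary.

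For the IR behavior let $0<q<m$ and suppose that $A(q,z)=0$ at some $z$. Then
Eq.~(\ref{CD}) gives
\[
0=K_z(q,-q)=\int d\mu\,K_z(k,q)K_z(k,-q)
=-\int d\mu\,\frac{k-q}{k+q}\,K_z(k,q)^2,
\]
but the last expression is negative because of the gap. So $A(q,z)$ and
$B(q,z)$ are positive for all $z$, and their ratio $v=A/B$ obeys
\begin{equation}
v'=-q\,(w+v^2/w).
\label{ric}
\end{equation}
It follows that $v'\le-2qv$ and $q\int_z^\infty w\,dz'\le v$. This is the
claimed decay. It implies $\int^\infty p\,dz=\infty$, so $w$ is a background.

(vi) For uniqueness, take any background with spectral measure $\mu$ and put
$M=\int_0^zp\,dz'$. By Eq.~(\ref{sys}), $\mathcal E=|A|^2+w^2|B|^2$ obeys
$\mathcal E'\le2\left[\,|{\rm Im}\,k|+\max(w'/w,0)\right]\mathcal E$. As
$w'<0$ near the boundary, $|A|\le C_ze^{z|{\rm Im}\,k|}$. Together with
$U_+H=k^2U_+$ and the Paley-Wiener theorem, this shows that $U_+$ maps
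$C_c^\infty(0,z)$ into $D_z$. It thus maps $L^2((0,z),p\,dz)$ into the even
part of $P_z$.

Conversely, let $F\in D_z$ be even, and let $u_\delta$ equal $1/M(\delta)$ on
$(0,\delta)$ and vanish elsewhere. Waves travel at unit speed in $z$, so
$F(\sqrt H)u_\delta=\int dt\,g(t)\cos(t\sqrt H)u_\delta$ is supported in
$[0,z]$ for small $\delta$. Its transform $F\,U_+u_\delta$ tends to $F$ in
$L^2(\mu)$ by dominated convergence. Hence the image of $L^2((0,z),p\,dz)$ is
the whole even part of $P_z$. On it $F(0)=\int_0^zpu\,dz'$, a functional of
squared norm $M(z)$. This proves Eq.~(\ref{var}) for the given background, and
with it uniqueness.

The same argument, with $P_z$ replaced by the $L^2(\mu)$ closure of $D_z$,
applies to $w=z^{-3}$. There $M=z^4/4$, and the Hankel transform gives
$d\mu=|k|^3dk/8$. So $C_*=32$, and step (iv) yields $w/\sigma(1/z)\to8$. This
completes the proof of (II).

\bigskip

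To prove (III), put $\omega=\kappa^2w/3$. Then Eq.~(\ref{wed}) and the UV
condition become
\begin{equation}
y'=1/\ell,\qquad \ell'=-\omega y^2,\qquad y(0)=0,\quad\ell(0)=R .
\label{flow}
\end{equation}
By (II) and the assumption on $\sigma$, the integral
$I=\int_0^\infty\omega z^2dz$ is finite. The integral form of
Eq.~(\ref{flow}) is therefore a contraction near $z=0$. For each $R>0$ it has
a unique solution, which depends continuously on $R$ and continues until
$\ell$ reaches zero. We call $R$ global if this does not happen at finite $z$.
For $R_2>R_1$ one has $y_2<y_1$, so that
\begin{equation}
\ell_2-\ell_1\ge R_2-R_1 .
\label{comp}
\end{equation}
Since $\ell$ decreases, $z/R\le y\le z/\ell$. These two bounds imply
\begin{equation}
(\ell^3)'\ge-3\omega z^2,\qquad\text{and}\qquad
\ell(z)\ge\frac1{R^2}\int_z^\infty\omega z'^2dz'\quad\text{for global }R .
\label{apr}
\end{equation}
Thus every $R$ with $R^3>3I$ is global, and every global $R$ has $R^3\ge I$.

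Let $R_*$ be the infimum of the global values. By continuity the second bound
in (\ref{apr}) persists at $R_*$, so $R_*$ is itself global. Suppose that its
solution had $\ell(\infty)=\ell_\infty>0$. Choose $Z$ with
$3\int_Z^\infty\omega z^2dz<\ell_\infty^3/2$. Slightly smaller values of $R$
would still have $\ell^3(Z)>\ell_\infty^3/2$ and would be global by the first
bound, a contradiction. So $\ell(\infty)=0$ at $R_*$, whereas
$\ell(\infty)>0$ for all larger $R$ by Eq.~(\ref{comp}). This proves
existence, uniqueness and the first part of Eq.~(\ref{edb}). Because $y''>0$,
Eq.~(\ref{ein}) defines a smooth $\phi(z)$ with $\phi'\ne0$, and hence a
smooth $V(\phi)$.

For the remaining bounds fix $0<q<m$, take $v$ from Eq.~(\ref{ric}), and
define the positive functions $X=y\ell=-a/a'$, $Y=\kappa^2y^3v/3q$ and
$\epsilon=\omega y^3$. They satisfy
\[
X'=1-\epsilon,\qquad Y'=\frac{3Y}X-\epsilon-\frac{q^2Y^2}{\epsilon}.
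\]
The combination $\Delta=\ell-2Y/y$ then obeys
\[
y\Delta'=\epsilon+\frac{2q^2Y^2}\epsilon-\frac{4Y}X
\ge\left(2\sqrt2\,q-\frac4X\right)Y .
\]
If $y\Delta=X-2Y$ exceeded $\sqrt2/q$ somewhere, both $\Delta$ and $y\Delta$
would increase from there on. As $\ell>\Delta$, this would contradict
$\ell(\infty)=0$. Therefore $X\le\sqrt2/q+2Y$ everywhere. On the other hand,
completing a square and using $1/\epsilon\ge4(1-\epsilon)$ gives, wherever
$X\ge3/(2q)$,
\[
\left(\frac1Y\right)'=\frac\epsilon{Y^2}-\frac3{XY}+\frac{q^2}\epsilon
\ge\frac1\epsilon\left(q^2-\frac9{4X^2}\right)
\ge\left(4q^2-\frac9{X^2}\right)X' .
\]
Now $X$ starts at zero. If it reached $3/q$, integration from the last
preceding point with $X=3/(2q)$ would give $1/Y\ge3q$, and thus the
contradiction $X\le(\sqrt2+2/3)/q$. Hence $X<3/q$ for all $q<m$, i.e.\
$-a'/a\ge m/3$. Finally, any real tensor profile $\psi$ of compact support
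satisfies
\[
m\int a^3\psi^2\le-\int(a^3)'\psi^2=2\int a^3\psi\psi'
\le2\left(\int a^3\psi^2\int a^3\psi'^2\right)^{1/2},
\]
which gives $m_T\ge m/2$.

\bigskip

To prove (IV), keep the prescribed low-lying states and give those with
$n>n_0$ the preliminary weights
$\mu_n=2\sigma(m_n)\,dm_n/dn=4\lambda^2\sigma(m_n)/m_n$. These have a positive
lower bound. Extend them to real $n$, with a smooth cutoff just below $n_0+1$,
and apply Poisson summation to the distribution $\sum_n\mu_n\cos m_nt$. The
zeroth harmonic equals $\int dk\,\sigma e^{ikt}$ up to a smooth function. In
the $l$-th harmonic, each integration by parts in $n$ gains a factor
$|l|^{-1}n^{-1/2}$, uniformly for bounded $t$, while each $t$ derivative costs
$n^{1/2}$. The sum over $l\neq0$ is thus smooth, and the measure is
admissible. The left-hand side of Eq.~(\ref{any}) is the Gaussian average of
the smooth, tempered distribution $r$ and has the expansion
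$\sum_jr^{(2j)}(0)\tau^j/j!$.

We correct these coefficients by adding a rapidly decreasing real sequence
$\nu_n$, $n>n_0$, to the weights. This keeps $r$ smooth and changes $\cL$ by
$x^b\,\Xi(x)$, where $x=e^{-4\lambda^2\tau}$ and $\Xi=\sum_n\nu_nx^n$.
Eq.~(\ref{any}) then fixes the expansion $\sum_jd_j(1-x)^j$ of
$x^{-n_0-1}\Xi$ at $x=1$. Following the classical Borel-Ritt construction, we
set
\[
\Xi(x)=x^{n_0+1}\sum_{j\ge0}d_j\,(1-x)^j
\left[1-e^{-\eta_j/\sqrt{1-x}}\right],
\]
with $\eta_j>0$ so small that $\sum_j3^j|d_j|\eta_j<\infty$. Since
$|1-e^{-\zeta}|\le|\zeta|$ for ${\rm Re}\,\zeta\ge0$, the series converges for
$0<|1-x|<3$, $|\arg(1-x)|<\pi$. In closed subsectors it has the required
expansion, which may be differentiated termwise. Hence $\Xi$ is analytic in
the unit disk and smooth on its closure, so the $\nu_n$ decrease rapidly. By
dominated convergence, the $L^2$ norm of each term on the unit circle vanishes
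for $\eta_j\to0$. We can therefore make $\sum_n\nu_n^2$ so small that all
weights $\mu_n+\nu_n$ stay positive. This proves (IV).

\bigskip

The scope of these results is limited in three ways. First, we have not proved
that the exact Yang-Mills correlator is admissible, which would include
proving the mass gap. Statement (IV) does not rely on this. Second, the hard
wall and instantons of one sharp size $\bar\varrho$ are not admissible, since
they make $r$ singular at $t=2z_m$ and $t=2\bar\varrho$. Third, we have
matched one two-point function. Other channels and higher-point functions of
the resulting dual need not agree with QCD, and its potential need not have
one of the simple forms used in Ref.~\cite{gue08}.

In summary, the mismatch between the hard- and soft-wall glueball correlators
and QCD extends to all monotonic dilaton profiles, but it is not a limitation
of two-derivative holography. Power corrections with the QCD signs, instanton
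contributions and the logarithms of asymptotic freedom fit into one smooth
Einstein-dilaton solution. The scalar correlator is therefore best used as
input. It fixes the dilaton potential and the AdS radius in Planck units, and
so turns the tensor glueball masses and decay constants into predictions
without free parameters, on which the dual can be tested.

\end{document}
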